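\documentclass[letterpaper,11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xspace}

\newcommand{\graph}{half-\ensuremath{\theta_6}-graph\xspace}
\DeclareMathOperator{\med}{med}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\title{A short proof of the optimal routing ratio of the half-$\theta_6$-graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Bose, Fagerberg, van Renssen and Verdonschot: the best routing ratio that a deterministic local algorithm can achieve on the \graph is $2$ when the destination lies in a positive cone of the source, and $5/\sqrt3$ when it lies in a negative cone. The proof covers the full statement, with matching upper and lower bounds for every direction from source to destination. In triangular coordinates centred at the destination, the two bounds are given by one formula, the algorithm is a two-line rule, and its analysis consists of comparing coordinates in two cases. We use neither the planarity of the graph nor its spanning ratio.
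\end{abstract}

\section{Introduction}

A message that travels through a network is usually forwarded by vertices that know only a small part of that network. In \emph{local} geometric routing, a vertex picks the next edge from its own position, the positions of its neighbours, and the position of the destination. The quality of such an algorithm is measured by its \emph{routing ratio}, the worst ratio between the length of the route and the Euclidean distance between its ends. Constant routing ratios are known for several classes of graphs, among them Delaunay triangulations~\cite{BM04}, but the best possible constant is seldom known.

The \graph is one of the exceptions. Bonichon \emph{et al.}~\cite{BGHI10} identified it with the Delaunay triangulation defined by empty equilateral triangles, in which Chew~\cite{Chew89} had found a path of length at most $2|uw|$ between any two vertices $u$ and $w$. Bose, Fagerberg, van Renssen and Verdonschot~\cite{BFRV15} proved that its optimal routing ratio is the larger number $5/\sqrt3$, and determined the optimal ratio for each direction of the segment $uw$. They first show by induction that $u$ and $w$ are connected inside their canonical triangle. They then give an algorithm with four cases, define a potential for each case, and examine the transitions between the cases. Bose, De~Carufel and Stuart~\cite{BDS25} extended this four-case analysis to triangles of any shape. Bose, De~Carufel and Devillers~\cite{BDD20} found a simpler algorithm, built from \emph{forward} and \emph{side} phases. They define and analyse a side phase through the faces of the triangulation that cross a line and the empty triangles around these faces, and they combine the phases by separate geometric estimates for positive and negative cones.

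We show that these distinctions are not needed. Give each point three coordinates that sum to zero, with the destination at the origin. Both bounds of~\cite{BFRV15} then equal twice the largest coordinate of the source plus the absolute value of its middle coordinate. Every step of the algorithm goes to the neighbour in the canonical triangle that is lowest in a certain coordinate, and we only have to ask whether this coordinate goes up or down. If it goes up, one argument handles three of the four cases of~\cite{BFRV15}, including both the forward and the side phase of positive routing. If it goes down, a one-line computation finishes the proof. Our only geometric input is the definition of the graph.

The contribution is this analysis, and several of its ingredients are borrowed. The routing rule is in essence the memoryless algorithm of~\cite{BDD20}, restated in coordinates. The potential method, and the values that our potential takes, come from~\cite{BFRV15}. So does the lower bound by two indistinguishable instances; we give explicit coordinates for the version of it in~\cite{BDS25}. The description of the graph by three coordinates goes back to Schnyder~\cite{S90} (see also~\cite{BGHI10,GI18}), and He and Zhang~\cite{HZ10} and Leone and Samarasinghe~\cite{LS16} used such coordinates for routing with guaranteed delivery. None of these results is assumed below.

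\section{Preliminaries}

Let $e_0,e_1,e_2$ be the unit vectors at angles $\pi/2$, $7\pi/6$ and $11\pi/6$ from the positive $x$-axis. The \emph{positive cone} $C_i^p$ of a point $p$ is the open cone with apex $p$, aperture $\pi/3$ and bisector direction $e_i$. The three cones in between are called \emph{negative}. The \graph of a finite point set joins every vertex $p$, in each of its non-empty positive cones, to the vertex whose projection on the bisector is closest to $p$. Edges are undirected and weighted by Euclidean length. As in~\cite{BFRV15}, the vertices are in \emph{general position}: no line through two of them is parallel to a cone boundary.

Of any two vertices $p$ and $q$, one lies in a positive cone of the other, say $q\in C_i^p$. Their \emph{canonical triangle} $T_{pq}=T_{qp}$ is the closed equilateral triangle cut from this cone by the line through $q$ perpendicular to $e_i$. Thus $p$ and $q$ are adjacent if and only if $T_{pq}$ contains no third vertex.

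Fix an origin $o$ and give each point $p$ the coordinates
\[
 p_i=\tfrac{2}{\sqrt3}\,\langle p-o,e_i\rangle \qquad (i=0,1,2).
\]
Then $p_0+p_1+p_2=0$ and $|pq|^2=\frac12\sum_i(p_i-q_i)^2$. The cone boundaries are perpendicular to the vectors $e_i$. Hence general position says that distinct vertices differ in every coordinate, and $q\in C_i^p$ says that $q$ is lower than $p$ in both coordinates other than $i$. It follows that
\begin{equation}\label{eq:triangle}
 T_{pq}=\{\,r : r_i\le\max(p_i,q_i)\text{ for } i=0,1,2\,\}.
\end{equation}
If $q\in C_i^p$, this triangle has side length $q_i-p_i$, which is also its diameter. Therefore
\begin{equation}\label{eq:length}
 |pq|\le|p_i-q_i|\quad\text{if, from $p$ to $q$, coordinate $i$ moves opposite to the other two.}
\end{equation}
These facts are symmetric in the three coordinates, so we may renumber the coordinates freely.

\begin{lemma}\label{lem:neighbour}
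For any two distinct vertices $p$ and $q$, the triangle $T_{pq}$ contains a neighbour of $p$.
\end{lemma}
\begin{proof}
Among the vertices $v\ne p$ in $T_{pq}$, choose one that minimizes $\sum_i\max(p_i,v_i)$. Suppose that $T_{pv}$ contains a third vertex $r$. Then $\max(p_i,r_i)\le\max(p_i,v_i)\le\max(p_i,q_i)$ for all $i$, so $r\in T_{pq}$. The first inequality is strict in any coordinate with $v_i>p_i$, because $r_i\neq v_i$. This contradicts the choice of $v$, so $v$ is adjacent to $p$.
\end{proof}

\section{Routing in the \graph}

We use the model of~\cite{BFRV15}. Let $s$ be the current vertex, $t$ the destination, and $N_k(s)$ the set of vertices within $k$ edges of $s$. A deterministic \emph{$k$-local} algorithm forwards the message to a neighbour of $s$ that is determined by $s$, $t$, $N_k(s)$ and a memory carried with the message. It is \emph{$0$-memory} if it carries none. A route that never reaches $t$ counts as infinitely long.

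\begin{theorem}[Bose, Fagerberg, van Renssen and Verdonschot~\cite{BFRV15}]\label{thm:main}
There is a deterministic $1$-local $0$-memory routing algorithm on the \graph with the following property. Let $w$ be a vertex in a positive cone of a vertex $u$, and let $\alpha$ be the unsigned angle between $uw$ and the bisector of that cone. Then
\begin{enumerate}
\item[\rm i)] the route from $u$ to $w$ has length at most $(\sqrt3\cos\alpha+\sin\alpha)\,|uw|$;
\item[\rm ii)] the route from $w$ to $u$ has length at most $(\frac{5}{\sqrt3}\cos\alpha-\sin\alpha)\,|uw|$.
\end{enumerate}
For every $\alpha\in[0,\pi/6)$ and every constant $k$, no deterministic $k$-local $0$-memory algorithm can guarantee a smaller factor in either case.
\end{theorem}

The first factor increases to $2$ as $\alpha$ approaches $\pi/6$, and the second is largest at $\alpha=0$. This gives the worst-case form of the theorem.

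\begin{corollary}
The optimal routing ratio is $2$ for destinations in a positive cone of the source, and $5/\sqrt3$ for destinations in a negative cone.
\end{corollary}

From now on, the origin is the destination, so $t=(0,0,0)$. Write $\max(p)$ and $\med(p)$ for the largest and the middle coordinate of a point $p$, and let
\[
 F(p)=2\max(p)+|\med(p)|.
\]

\begin{observation}\label{obs:F}
In both parts of Theorem~\ref{thm:main}, the bound equals the value of $F$ at the source.
\end{observation}
\begin{proof}
Let $h$ be the side length of $T_{uw}$. The point $w$ cuts the side opposite $u$ into pieces of lengths $a\le b$, where $a+b=h$. Up to renumbering, $w-u=(h,-a,-b)$. We have $h=\frac2{\sqrt3}|uw|\cos\alpha$, and the distance from $w$ to the midpoint of its side is $b-\frac h2=\frac h2-a=|uw|\sin\alpha$. In part~i) the source is $(-h,a,b)$ and in part~ii) it is $(h,-a,-b)$, so the values of $F$ are
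\[
 2b+a=\tfrac32h+|uw|\sin\alpha
 \qquad\text{and}\qquad
 2h+a=\tfrac52h-|uw|\sin\alpha .
\]
Substituting for $h$ gives the two bounds.
\end{proof}

It remains to show that routes of length arbitrarily close to $F$ cannot be avoided, and that longer routes can. We give the lower bounds first, then the algorithm, and then its analysis.

\subsection{Lower bounds}

Fix $\alpha\in[0,\pi/6)$ and scale so that $h=1$. This fixes $0<a\le b<1$ with $a+b=1$.

\begin{lemma}[Lower bound for positive routing]\label{lem:poslb}
Let $s=(-1,a,b)$ and $\delta>0$. There is a \graph in which every path from $s$ to $t$ is longer than $F(s)-\delta=1+b-\delta$.
\end{lemma}
\begin{proof}
The corner $(0,-b,b)$ of $T_{st}$ is at distance $1$ from $s$ and at distance $b$ from $t$. Take the three vertices $s$, $t$ and $z$, where $z$ lies in the interior of $T_{st}$, in general position and within distance $\delta/3$ of this corner. Then $s$ and $t$ are not adjacent, so every path between them visits $z$.
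\end{proof}

\begin{lemma}[Lower bound for negative routing]\label{lem:neglb}
Let $s=(1,-a,-b)$, $k\ge1$ and $\delta>0$. For every deterministic $k$-local algorithm, there is a \graph in which its route from $s$ to $t$ is longer than $F(s)-\delta=2+a-\delta$.
\end{lemma}
\begin{proof}
The other two corners of $T_{st}$ are $A=(1,0,-1)$ and $B=(1,-1,0)$. They satisfy $|sA|=a\le b=|sB|$ and $|AB|=|At|=|Bt|=1$. For small $\varepsilon>0$, let $z^0=s$ and, for $1\le\ell\le2k+2$, let
\[
 z^\ell=\begin{cases}
 (1-\ell\varepsilon)\cdot(1,\,-\varepsilon,\,\varepsilon-1)&\text{if $\ell$ is odd,}\\
 (1-\ell\varepsilon)\cdot(1,\,\varepsilon-1,\,-\varepsilon)&\text{if $\ell$ is even.}
 \end{cases}
\]
For $\ell\geq1$, the odd points are close to $A$ and the even points are close to $B$. For $n\in\{2k+1,2k+2\}$, let $G_n$ be the \graph on $\{t,z^0,\dots,z^n\}$. If $\varepsilon$ is small enough, these vertices are in general position, and \eqref{eq:triangle} gives the following.
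\begin{enumerate}
\item[(a)] In $G_n$, the vertex $t$ has no neighbour other than $z^n$. Indeed, $z^n$ lies in the canonical triangle of $t$ and $z^\ell$ for every $\ell<n$.
\item[(b)] If $\ell'\ge\ell+3$, then $z^\ell$ and $z^{\ell'}$ are not adjacent. Indeed, $z^{\ell'-2}$ is lower than $z^\ell$ in coordinate~$0$ and lower than $z^{\ell'}$ in coordinates $1$ and $2$.
\item[(c)] Both graphs have the same edges among $z^0,\dots,z^{2k+1}$. Indeed, $z^{2k+2}$ is higher than all these points in coordinate~$2$, so it lies in the canonical triangle of no two of them.
\end{enumerate}
By (a) and (b), we have $N_k(s)\subseteq\{z^0,\dots,z^{2k}\}$ in both graphs, and by (c) the two neighbourhoods are the same. So the algorithm takes the same first step in both, to $z^1$ or to $z^2$. Call this vertex $z^\ell$, and choose $n$ so that $n$ and $\ell$ have different parity. By (a), a route that reaches $t$ in $G_n$ visits $s$, $z^\ell$, $z^n$ and $t$ in this order. One of $z^\ell$ and $z^n$ is close to $A$ and the other is close to $B$, so the route has length at least $a+1+1-O(k\varepsilon)$.
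\end{proof}

\subsection{Routing algorithm}

For a vertex $s$, we write
\[
 T_s=\{\,r: r_i\le\max(s_i,0)\text{ for } i=0,1,2\,\}.
\]
This is $T_{st}$ if $s\ne t$, and it is $\{t\}$ if $s=t$. At a current vertex $s\ne t$, renumber the coordinates so that $s_0\ge s_1\ge s_2$, breaking ties by a fixed rule. Let $N$ be the set of neighbours of $s$ in $T_s$, which is non-empty by Lemma~\ref{lem:neighbour}. The algorithm proceeds as follows.
\begin{enumerate}
\item If $x_1>s_1$ for every $x\in N$, let $j=1$. Otherwise, let $j=2$.
\item Forward the message to the vertex $v\in N$ that is lowest in coordinate $j$.
\end{enumerate}
This rule is deterministic, $1$-local and $0$-memory, and it is the same for positive and negative cones.

\subsection{Upper bound}

Consider one step from $s$ to $v$, with the notation above. Since $v\in T_s$,
\begin{equation}\label{eq:up}
 \text{if } v_i>s_i, \text{ then } v_i\le0 .
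\end{equation}
As $s_0>0$, it follows that $v_0<s_0$ and $\max(v)\le s_0$. Moreover, $T_v\subseteq T_s$ and $s\notin T_v$.

We call coordinate $i$ \emph{clear} at a vertex $p$ if $p$ is the lowest vertex of $T_p$ in coordinate $i$. The next lemma shows that the algorithm can recognize a clear coordinate, and that it keeps this coordinate clear.

\begin{lemma}\label{lem:clear}
If $v_j>s_j$, then coordinate $j$ is clear at both $s$ and $v$.
\end{lemma}
\begin{proof}
Let $q\ne s$ be a vertex in $T_s$. By Lemma~\ref{lem:neighbour}, $s$ has a neighbour $x$ in $T_{sq}\subseteq T_s$. Then
\[
 s_j<v_j\le x_j\le\max(s_j,q_j),
\]
which forces $s_j<v_j\le q_j$. So $j$ is clear at $s$. It is also clear at $v$, because $T_v\subseteq T_s\setminus\{s\}$.
\end{proof}

We define the \emph{potential} of a vertex $p$ as
\[
 \phi(p)=\min\bigl(\{F(p)\}\cup\{\max(p)-p_i : i\text{ is clear at }p\}\bigr).
\]
It does not depend on the numbering of the coordinates, and $0\le\phi(p)\le F(p)$.

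\begin{lemma}\label{lem:step}
Every step satisfies $|sv|\le\phi(s)-\phi(v)$.
\end{lemma}
\begin{proof}
No coordinate $i<j$ is clear at $s$. For $i=0$ this holds because $t\in T_s$ and $t_0<s_0$, and for $i=1$ it holds by the choice of $j$. We distinguish two cases.

\medskip\noindent\textbf{Case A: $v_j>s_j$.}
By Lemma~\ref{lem:clear}, $j$ is clear at $s$ and at $v$. No clear coordinate of $s$ has a larger value than $s_j$, and $s_0-s_j\le s_0-s_2=2s_0+s_1\le F(s)$. Hence $\phi(s)=s_0-s_j$, and
\[
 \phi(s)-\phi(v)\ \ge\ \bigl(s_0-\max(v)\bigr)+(v_j-s_j).
\]
Both terms on the right are non-negative, and we show that one of them pays for the edge. Coordinate $0$ decreases and coordinate $j$ increases. If the remaining coordinate decreases, then $|sv|\le v_j-s_j$ by~\eqref{eq:length}. If it increases, then $v_1,v_2\le0$ by~\eqref{eq:up}, and~\eqref{eq:length} gives $|sv|\le s_0-v_0=s_0-\max(v)$.

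\medskip\noindent\textbf{Case B: $v_j<s_j$.}
The rule allows this only for $j=2$. Then no coordinate is clear at $s$, so $\phi(s)=F(s)$. Coordinates $0$ and $2$ decrease, so coordinate $1$ increases, and~\eqref{eq:up} gives $v_2<s_2\le s_1<v_1\le0$. Thus $F(s)=2s_0-s_1$ and $F(v)=2v_0-v_1$. By~\eqref{eq:length},
\[
 \phi(s)-\phi(v)\ \ge\ F(s)-F(v)\ =\ 2(s_0-v_0)+(v_1-s_1)\ \ge\ |sv| . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:step}, the potential strictly decreases in each step, so no vertex is visited twice. The algorithm can move from every vertex other than $t$, so it reaches $t$. Summing Lemma~\ref{lem:step} along the route from a source $s$ bounds its length by $\phi(s)\le F(s)$. By Observation~\ref{obs:F}, this proves i) and ii), and Lemmas~\ref{lem:poslb} and~\ref{lem:neglb} show that both factors are optimal.
\end{proof}

\section{Remarks on the spanning ratio}

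Since $T_v\subseteq T_s$ in every step, the route never leaves the canonical triangle of its source and destination. Part~i) of Theorem~\ref{thm:main} therefore gives a path of length at most $(\sqrt3\cos\alpha+\sin\alpha)\,|uw|\le2|uw|$ from $u$ to $w$ inside $T_{uw}$. This is the refinement of Chew's bound~\cite{Chew89} that is proved separately in~\cite{BFRV15} and used there to show that the algorithm always has an edge to follow. Here Lemma~\ref{lem:neighbour} serves that purpose, and the spanning bound comes out as a consequence.

\section{Conclusions}

We proved the tight bounds for local routing in the \graph with one rule and one potential, which serve for both positive and negative cones. Apart from the length estimate~\eqref{eq:length}, the upper bound only compares and adds coordinates. Since Lemmas~\ref{lem:neighbour} and~\ref{lem:clear} do not involve lengths, it is natural to ask whether the same approach also shortens the analysis for triangles of arbitrary shape~\cite{BDS25}. Another question is whether it helps on the bounded-degree subgraphs of the \graph, for which~\cite{BFRV15} gives routing algorithms but no matching lower bounds.

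\end{document}
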